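\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\quot}{/\!\!/}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\cs}{{\mathfrak c}}
\newcommand{\us}{{\mathfrak u}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\sm}{{\rm sm}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\title{Kostant-Weierstrass slices for $\theta$-groups, polar modules and quasi-visible modules}
\author{Claude}
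\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the existence theorem for Kostant-Weierstrass slices from Vinberg's $\theta$-groups to two larger classes of modules for connected reductive groups: complex polar modules and, in any characteristic, modules for which each component of the null cone has a dense separable orbit.
For both classes the only obstruction to a KW-section lies in codimension one.
For modules which come from characteristic zero, the obstruction vanishes if the group is semisimple, or if the weights satisfy a covering inequality whose constant is best possible.
This inequality holds for all periodically graded reductive Lie algebras.
As a special case we obtain a proof of Popov's conjecture on KW-sections which uses no classification.
\end{abstract}

\section{Introduction}

Kostant's slice \cite{kostant} provides a linear normal form for the invariants of the adjoint representation, and it is natural to ask which other representations have one.
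Let $H$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\geq 0$, and let $V$ be a finite-dimensional rational $H$-module.
Let $\pi:V\rightarrow X=\Spec k[V]^H$ be the quotient morphism, $o=\pi(0)$, and let $\N=\pi^{-1}(o)$ be the null cone.
A {\it Kostant-Weierstrass slice}, or {\it KW-section}, is an affine subspace of $V$ which $\pi$ maps isomorphically onto $X$.
If there is one, then $k[V]^H$ is a polynomial ring.

The main examples are Vinberg's $\theta$-groups \cite{vin}.
An automorphism $\theta$ of a connected reductive group $G$, of order $m$ invertible in $k$, defines a grading
$$\g=\Lie(G)=\bigoplus_{i\in{\mathbb Z}/m{\mathbb Z}}\g(i),$$
and one considers the action of $G(0)=(G^\theta)^\circ$ on $\g(1)$.
Popov \cite{popov} conjectured that this action always has a KW-section.
The case $m=2$ is due to Kostant and Rallis \cite{kostrall}.
The conjecture was then proved in the following stages:

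 - by Panyushev, for $p=0$, when $G(0)$ is semisimple \cite{panreg} or $\g(1)$ contains a regular nilpotent element of $\g$ \cite{panslice},

 - by Levy, for classical groups in zero or odd characteristic \cite{levy}, and then in types $G_2$, $F_4$ and $D_4$ \cite{levyexc},

 - by Reeder, Levy, Yu and Gross in type $E$, when the characteristic is zero or not too small \cite{rlyg}.

The last two stages depend on classifying the gradings and computing their little Weyl groups.
The proof in \cite{levy} that the invariants form a polynomial ring in good characteristic also proceeds case by case.

Our aim is to prove an existence theorem which does not require $V$ to come from a graded Lie algebra.
We work with two classes of modules.

\begin{definition}
(a) (Dadok and Kac \cite{dk}.) $V$ is {\bf polar} if $k={\mathbb C}$ and, for some $v$ with closed orbit, the subspace $\cs=\{x\in V\mid \h x\subseteq\h v\}$ has dimension $\dim X$. Here $\h=\Lie(H)$.

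(b) $V$ is {\bf quasi-visible} if each irreducible component of $\N$ contains a dense separable $H$-orbit. Here $p$ is arbitrary.
\end{definition}

Complex $\theta$-groups belong to both classes, and the $\theta$-groups which satisfy the standard hypotheses of \cite{levy} are quasi-visible.
There are many other examples.
Every complex module with $\dim X\leq 1$ is polar, every visible module in characteristic zero is quasi-visible, and every irreducible cofree module for a complex simple group lies in one of the two classes (see \cite[\S 4]{ks}).

Our first result determines exactly which of these modules have a KW-section.
A prime divisor $E\subset V$ {\it lies over} a prime divisor $D\subset X$ if $\pi(E)\subseteq D$.
We call $E$ {\it simple} if $\pi$ is smooth at some point of $E$.

\begin{theorem}\label{criterion}
Let $V$ be polar or quasi-visible. The following are equivalent:

(i) $V$ has a KW-section,

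(ii) the union of the subspaces $d\pi_e(V)$, $e\in\N$, is dense in the Zariski tangent space $T_oX$,

(iii) $\pi$ is smooth at some point of $\N$,

(iv) over each prime divisor $D$ of $X$ there lies a simple prime divisor $E_D$.

Moreover, for any choice of the $E_D$ in (iv) there is a KW-section which, for each $D$, meets no prime divisor over $D$ except $E_D$.
If $p=0$, then (iv) says that every irreducible element of $k[V]^H$ has a prime factor of multiplicity one in $k[V]$.
\end{theorem}

Smoothness of $X$ is not assumed.
The conditions can fail: take the action of ${\mathbb C}^\times$ on ${\mathbb C}^2$ with basic invariant $x^2y^3$.
We exclude this behaviour by a condition on the weights.
Let $T$ be a maximal torus of $H$, with cocharacter lattice $Y(T)$.

\begin{definition}\label{small}
$V$ has {\bf small weights} if for each $y\in Y(T)\otimes{\mathbb Q}$ there exists $z\in Y(T)$ such that $\langle\mu,y-z\rangle\leq 1$ for all weights $\mu$ of $V$.
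\end{definition}

In characteristic zero this forces every formal arc through $o$ to lift to $V$ (Prop. \ref{arcs}), which leads to condition (ii).
We pass to positive characteristic by specialization.
Say that $V$ {\it lifts to characteristic zero} if $(H,V)$ is the special fibre of a pair $({\bf H},{\bf V})$, where ${\bf H}$ is a split reductive group scheme over a complete discrete valuation ring $R$ of characteristic zero with residue field $k$, and ${\bf V}$ is an ${\bf H}$-module which is free over $R$.
Weyl modules, their duals, and sums and tensor products of these all lift.
The main theorem is the following.

\begin{theorem}\label{main}
Let $V$ be polar or quasi-visible, and if $p>0$ assume that $V$ lifts to characteristic zero.
If $V$ has small weights, or if $H$ is semisimple, then $V$ has a KW-section.
In particular, $k[V]^H$ is a polynomial ring.
\end{theorem}

For $p=0$, $H$ semisimple and $V$ cofree and quasi-visible, this is essentially due to Panyushev \cite{panreg} and Knop \cite{knop}; see \cite[\S 4]{ks}.
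In Rk. \ref{sharp} we show that the constant $1$ in Definition \ref{small} cannot be increased, that the theorem does not extend to all cofree modules, and that separability cannot be omitted.
We do not know whether the lifting hypothesis is necessary.

To return to graded Lie algebras, let $G$ be any connected reductive group over $k$ with an action of the group scheme $\mu_m$.
If $p\nmid m$ this amounts to an automorphism $\theta$ with $\theta^m=1$.
Let $\overline G$ be the adjoint group and let $H=(\overline G^{\mu_m})^\circ$.
If $p\nmid m$ then $H$ is the image of $G(0)$, so the two groups have the same orbits and invariants.

\begin{theorem}\label{theta}
(a) Let $V$ be a finite direct sum of $H$-modules of the form $\g(i)$ or $\g(i)^*$.
If $V$ is polar or quasi-visible then it has a KW-section.

(b) If $\overline G$ has finitely many nilpotent orbits in $\g$, all separable, then $\g(1)$ is quasi-visible, and so has a KW-section.
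\end{theorem}

The hypothesis of (b) holds if $p=0$.
It also holds under the standard hypotheses, namely that $p$ is good, the derived subgroup of $G$ is simply-connected and $\g$ has a non-degenerate invariant symmetric bilinear form \cite[\S\S 2.5--2.9]{jantzen}.
It follows that it holds for $\GL(n,k)$ and $\SL(n,k)$ for all $p$, and for $\SO(n,k)$ and $\Sp(2n,k)$ if $p\neq 2$.
Thus (b) contains the existence and polynomiality theorems of \cite{levy}, together with their counterparts for exceptional groups.
The proof uses no classification of gradings or of little Weyl groups.
For $\g(1)$ itself, Thm. \ref{criterion} adds that the divisors met by the section can be prescribed.

{\it Notation.}
We write $A=k[V]^H$, $n=\dim V$ and $r=\dim X$.
The open subset of $V$ on which $\pi$ is smooth is $V^\sm$; it is stable under $H$ and under scalars.
Thus $v\in V^\sm$ if and only if $X$ is smooth at $\pi(v)$ and $d\pi_v$ is surjective.
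For $F\in k[V]$ we set $V_F=\{v\in V\mid F(v)\neq 0\}$ and $\N_F=\N\cap V_F$.

\section{Preliminaries}

Suppose that $e\in V$ and a cocharacter $\lambda$ of $H$ satisfy $\lambda(t)e=t^ae$ with $a>0$.
Then $e\in\N$, and
\begin{equation}\label{rho}
\rho(t)=t^a\lambda(t)^{-1}
\end{equation}
defines a linear action of $k^\times$ on $V$ which fixes $e$.
If $f\in A$ is homogeneous of degree $d$ then $f(\rho(t)v)=t^{ad}f(v)$.
The next lemma is standard, and goes back to Kostant (cf. \cite[\S 3]{panreg}).

\begin{lemma}\label{slice}
Let $e$ and $\rho$ be as above and let $\us$ be a $\rho$-stable subspace of $V$.

(a) If $e\in V^\sm$ and $V=\us\oplus\ker d\pi_e$, then $e+\us$ is a KW-section. The weights of $\rho$ on $\us$ are $ad_1,\ldots,ad_r$, where the $d_i$ are the degrees of the basic invariants.

(b) If the weights of $\rho$ on $\us$ are positive, then any homogeneous semi-invariant $F$ with $F(e)\neq 0$ is constant on $e+\us$.
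\end{lemma}

\begin{proof}
(a) Since $X$ is smooth at $o$, the algebra $A$ has algebraically independent homogeneous generators $f_1,\ldots,f_r$.
The linear forms $x_i=(df_i)_e|_\us$ are coordinates on $\us$, of weights $ad_i>0$.
The restriction of $f_i$ to $e+\us$ is therefore the sum of $x_i$ and a polynomial in coordinates of smaller weight.
Hence $A\rightarrow k[e+\us]$ is an isomorphism.

(b) $F$ is a weight vector for $\rho$, and its weight is zero because $F(e)\neq 0$.
\end{proof}

For the rest of this section $V$ is polar or quasi-visible.

\begin{lemma}\label{basic}
(a) Each fibre of $\pi$ has pure dimension $n-r$.

(b) $A$ is integrally closed in $k[V]$, and $k(X)$ is algebraically closed in $k(V)$. If $V$ is quasi-visible then $k(V)^H=k(X)$.

(c) Only finitely many prime divisors $D\subset X$ have more than one prime divisor over them. The prime divisors over such a $D$ are defined by homogeneous semi-invariants.
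\end{lemma}

\begin{proof}
(a) Each component of a fibre has dimension at least $n-r$.
By upper semicontinuity of fibre dimension and homogeneity, it suffices to show that $\dim\N\leq n-r$.
In the polar case this holds because $\cs\cap\N=\{0\}$ \cite[Prop. 2.2]{dk}.
In the quasi-visible case it holds because general orbits, and hence all orbits, have dimension at most $n-r$.

(b) An element of $k[V]$ which is algebraic over $A$ has a finite $H$-orbit, so it is invariant.
If $g\in k(V)$ is algebraic over $k(X)$, then $bg$ is integral over $A$ for some non-zero $b\in A$.
Thus $bg$ lies in $k[V]$, and so in $A$.
A quasi-visible module has an orbit of dimension $n-r$, so $k(V)^H$ has transcendence degree $r$ by Rosenlicht's theorem.
This gives the last assertion.

(c) By (b) the generic fibre of $\pi$ is geometrically irreducible.
Hence the fibres over some dense open subset $X_0$ are irreducible.
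If $D$ meets $X_0$, then by (a) any prime divisor over $D$ contains the whole fibre over a general point of $D$, so there is only one.
The finitely many prime divisors in the statement are permuted by the connected group $H\times k^\times$, which therefore stabilizes each of them.
\end{proof}

By (a), a prime divisor of $V$ dominates either $X$ or a prime divisor of $X$, and there is at least one prime divisor over each $D$.

A finite surjective morphism of normal irreducible varieties is {\it quasi-\'etale} if it is \'etale in codimension one.
The idea of using simple connectedness of $V$ as in (b) below is due to Panyushev \cite{panorbits}.

\begin{lemma}\label{covers}
(a) Let $k^\times$ act linearly with positive weights on a vector space $S$.
Any $k^\times$-equivariant quasi-\'etale morphism $Z\rightarrow S$ is an isomorphism.

(b) The same is true with $X$ in place of $S$, for the action induced by $v\mapsto t^av$, $a>0$.
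\end{lemma}

\begin{proof}
(a) The morphism is \'etale by purity of the branch locus.
The graded domain $k[Z]$ is finite over $k[S]$.
Hence it is zero in negative degrees, and its degree zero part is $k$.
The fibre over $0$ is therefore a single point, and the degree is one.

(b) Let $Z'$ be the normalization of a component of $V\times_XZ$ which dominates $V$.
By Lemma \ref{basic}(a), the preimage under $\pi$ of a subset of codimension at least two has codimension at least two.
So $Z'\rightarrow V$ is quasi-\'etale, and it is an isomorphism by (a).
We obtain an $A$-algebra homomorphism $k[Z]\rightarrow k[V]$, whose image is $A$ by Lemma \ref{basic}(b).
As $k[Z]$ is a domain of the same dimension as $A$, it follows that $k[Z]=A$.
\end{proof}

The following observation will allow us to pass from divisors to the null cone.
Call a non-zero homogeneous semi-invariant $F$ {\it admissible} if:

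 - over each prime divisor of $X$ there is a prime divisor on which $F$ does not vanish identically,

 - $V$ is quasi-visible, or $F$ divides a non-zero element of $A$.

\begin{lemma}\label{admissible}
If $F$ is admissible then $k[V_F]^H=A$ and $\N_F\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $g\in k[V_F]^H$.
Then $g\in k(X)$: this follows either from Lemma \ref{basic}(b), or from $g\in k[V][b^{-1}]^H=A[b^{-1}]$ if $F$ divides $b\in A$.
If $g$ had a pole along a prime divisor $D\subset X$, it would have a pole along every prime divisor over $D$.
But one of these meets $V_F$.
Since $X$ is normal, $g\in A$.
Thus $V_F\rightarrow X$ is the quotient morphism for the action of a reductive group on an affine variety, and so it is surjective.
\end{proof}

\section{Quasi-visible modules}

In this section $V$ is quasi-visible.
We call $e\in\N$ {\it regular} if its orbit is dense in a component of $\N$.
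Then $He$ is open in $\N$, and its tangent space $\h e$ has dimension $n-r$.

\begin{lemma}\label{transverse}
Let $e\in\N$ be regular.
There is a cocharacter $\lambda$ with $\lambda(t)e=t^ae$, $a>0$.
Define $\rho$ by (\ref{rho}), let $\us$ be a $\rho$-stable complement to $\h e$ in $V$, and let $S=e+\us$. Then:

(a) the weights of $\rho$ on $\us$ are positive,

(b) the action map $H\times S\rightarrow V$ is smooth,

(c) $\pi|_S:S\rightarrow X$ is finite and surjective.
\end{lemma}

\begin{proof}
Scalars stabilize each component of $\N$, hence its dense orbit.
If $e\neq 0$, the stabilizer of $ke$ in $H$ thus acts on this line by a surjective character.
This character is non-trivial on a maximal torus, which gives $\lambda$.
If $e=0$ we take $\lambda$ trivial and $a=1$.

By transversality, $e$ is an isolated point of $S\cap\N$.
Let $0\neq u\in\us$ have weight $j$.
For $f\in A$ homogeneous of degree $d>0$ we have $f(e+t^ju)=t^{ad}f(e+u)$.
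If $j\leq 0$ then the left-hand side is a polynomial in $t^{-1}$, so $f(e+u)=0$.
The same applies to multiples of $u$, so $e+ku\subset\N$, a contradiction.
This proves (a).

The action map is smooth at $(1,e)$.
Its smooth locus is of the form $H\times S_0$, with $S_0$ open in $S$ and $\rho$-stable.
By (a), $S_0=S$.
Similarly $S\cap\N=\{e\}$, since this set is $\rho$-stable and $e$ is isolated in it.
Hence $k[S]$ is finite over $A$ by the graded Nakayama lemma.
Finally $HS$ is dense in $V$ by (b), so $\pi|_S$ is dominant.
\end{proof}

\begin{proposition}\label{qvsection}
Let $F$ be admissible, and suppose that $V_F\setminus V^\sm$ has codimension at least two in $V$.
Then $V_F$ contains a KW-section.
\end{proposition}

\begin{proof}
By Lemma \ref{admissible} there is a regular element $e\in\N_F$.
Let $S$ be as in Lemma \ref{transverse}.
Then $S\subset V_F$ by Lemma \ref{slice}(b).
The preimage of $V_F\setminus V^\sm$ under the smooth map $H\times S\rightarrow V_F$ is $H\times(S\setminus V^\sm)$.
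Hence $S\setminus V^\sm$ has codimension at least two in $S$.

If $s\in S\cap V^\sm$ then $H\times S\rightarrow X$ is smooth at $(1,s)$.
This map factors through the projection to $S$, so $\pi|_S$ is smooth, and thus \'etale, at $s$.
Therefore $\pi|_S$ is quasi-\'etale, and Lemma \ref{covers}(b) applies.
\end{proof}

\begin{lemma}\label{qvtangent}
If $\bigcup_{e\in\N}d\pi_e(V)$ is dense in $T_oX$, then $V^\sm$ contains a regular element of $\N$.
\end{lemma}

\begin{proof}
The subspace $d\pi_e(V)\subseteq T_oX$ depends only on the orbit of $e$.
By continuity it contains $d\pi_x(V)$ for all $x\in\overline{He}$.
The union is therefore a finite union of subspaces $d\pi_e(V)$ with $e$ regular, and one of them must be $T_oX$.
Since $d\pi_e$ kills $\h e$, we get $\dim T_oX\leq r$.
So $X$ is smooth at $o$ and $e\in V^\sm$.
\end{proof}

In characteristic zero we will need to know that $X$ is smooth before we have found a section.

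\begin{proposition}\label{poly}
If $p=0$ then $A$ is a polynomial ring.
\end{proposition}

\begin{proof}
Choose any one prime divisor $E_D$ over each $D$, and let $m_D$ be its multiplicity in the pull-back of $D$.
Let $F$ be the product of the equations of all other prime divisors which do not dominate $X$.
By Lemma \ref{basic}(c) the product is finite and $F$ is admissible.
As above we obtain a slice $S\subset V_F$ at a regular element of $\N_F$.

Let $\Sigma$ be a prime divisor of $S$ with image $D$.
The smooth map $H\times S\rightarrow V_F$ sends $H\times\Sigma$ onto a dense subset of a prime divisor over $D$, which must be $E_D$.
Hence the ramification index of $S\rightarrow X$ along $\Sigma$ is $m_D$; in particular it depends only on $D$.
By Abhyankar's lemma, the normalization of any component of $S\times_XS$ which dominates the first factor is quasi-\'etale over that factor.
By Lemma \ref{covers}(a) it has degree one.
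Thus $k(S)\otimes_{k(X)}k(S)$ is a product of copies of $k(S)$.
So $k(S)/k(X)$ is Galois, and $X=S/\Gamma$, where $\Gamma$ is the Galois group.

The connected group $\rho(k^\times)$ normalizes $\Gamma$, so it centralizes it.
Choosing a graded $\Gamma$-stable complement to $k[S]_+^2$ in $k[S]_+$, we obtain homogeneous coordinates on $S$ in which $\Gamma$ acts linearly.
Let $\Gamma_0$ be the subgroup generated by pseudoreflections.
It contains the inertia group of each prime divisor of $S$, so $S/\Gamma_0\rightarrow X$ is quasi-\'etale.
By Lemma \ref{covers}(b) we have $X=S/\Gamma_0$, which is an affine space by the Chevalley-Shephard-Todd theorem.
\end{proof}

\section{Polar modules}

In this section $V$ is polar, with Cartan subspace $\cs$.
We use the following results of Dadok and Kac \cite[\S 2]{dk} and of Bulois, Lehn, Lehn and Terpereau; all of them can be found in \cite[\S 3]{bllt}.

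 - $A=k[f_1,\ldots,f_r]$ is a polynomial ring with homogeneous generators, every closed orbit meets $\cs$, and $\cs\cap\N=\{0\}$.

 - $\h c=\h\cs$ for general $c\in\cs$, and $V=\cs\oplus\h\cs\oplus U$, where $U$ is a $Z_H(\cs)^\circ$-submodule with no non-constant invariants.

 - If $\cs^\vee\subset V^*$ is the annihilator of $\h\cs\oplus U$, then the quotient morphism $q:V\oplus V^*\rightarrow(V\oplus V^*)\quot H$ is finite on $\cs\oplus\cs^\vee$.

For $f\in A$ and $c\in\cs$, the linear form $df_c$ is $Z_H(\cs)^\circ$-invariant and kills $\h c$.
Hence $df_c\in\cs^\vee$, first for general $c$ and then for all $c\in\cs$.

The components of $\N$ need not have dense orbits.
As a substitute we use the conormal variety
$$\Lambda=\overline{\{(v,df_v)\mid v\in V,\ f\in A\}}\subset V\oplus V^*.$$
The conormal geometry of polar quotients has been studied by Grinberg \cite{grinberg}.
The isotropy argument in the next proof follows the pattern familiar for nilpotent cones, as in \cite{ginzburg}.

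\begin{lemma}\label{conormal}
Each component $C$ of $\N$ has a smooth dense open subset $C_0$ such that $\xi$ vanishes on $T_eC$ whenever $e\in C_0$ and $(e,\xi)\in\Lambda$.
\end{lemma}

\begin{proof}
If $c\in\cs\cap\overline{Hv}$, then $(c,df_c)$ lies in the closure of the orbit of $(v,df_v)$.
Since $q(\cs\oplus\cs^\vee)$ is closed, it follows that it contains $q(\Lambda)$.
Let $(e,\xi)\in\Lambda$ with $e\in\N$.
Then $q(e,\xi)=q(c,\gamma)$ with $c\in\cs\cap\N=\{0\}$.
So the closure of the orbit of $(e,\xi)$ meets $\{0\}\oplus V^*$.
By the Hilbert-Mumford theorem \cite[Thm. 1.4]{kempf}, $(e,\xi)$ lies in $H\Lambda_\lambda$ for some $\lambda\in Y(T)$, where
$$\Lambda_\lambda=\Lambda\cap\big(V_{>0}\oplus (V^*)_{\geq 0}\big)$$
and the subscripts refer to the weights of $\lambda$.
There are only finitely many distinct sets $\Lambda_\lambda$.

Consider the 1-form $\alpha=\langle\xi,dv\rangle$ on $V\oplus V^*$.
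Its pull-back to $H\times\Lambda_\lambda$ is zero.
Indeed, $\xi(\h v)=0$ for all $(v,\xi)\in\Lambda$, and $(V^*)_{\geq 0}$ annihilates $V_{>0}$.
Let $Z$ be a component of $\Lambda\cap(C\times V^*)$.
It is dominated by an irreducible subvariety of some $H\times\Lambda_\lambda$.
By generic smoothness, $\alpha$ vanishes on the tangent space to $Z$ at a general point $(e,\xi)$.
If $Z$ dominates $C$, this tangent space maps onto $T_eC$, so $\xi(T_eC)=0$.
By continuity this holds at all points of $Z$ over the smooth locus of $C$.
We obtain $C_0$ by removing from the smooth locus the closures of the images of the remaining components $Z$.
\end{proof}

\begin{lemma}\label{polartangent}
If $\bigcup_{e\in\N}d\pi_e(V)$ is dense in $T_oX$, then $V^\sm$ meets $\N$.
\end{lemma}

\begin{proof}
For some component $C$, the map $\psi:C_0\times V\rightarrow k^r$, $(x,w)\mapsto((df_i)_x(w))_i$, is dominant.
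Choose $(e,w)$ at which $d\psi$ is surjective.
Suppose that $f=\sum b_if_i$, $b_i\in k$, satisfies $df_e=0$.
Then
$$\xi=d^2f_e(w,\cdot)=\lim_{t\rightarrow 0}t^{-1}df_{e+tw}$$
satisfies $(e,\xi)\in\Lambda$.
The differential of $\sum b_i\psi_i$ at $(e,w)$ sends $(x',w')\in T_eC\oplus V$ to $\xi(x')+df_e(w')$, which is zero by Lemma \ref{conormal}.
Hence all $b_i$ vanish, and $e\in V^\sm$.
\end{proof}

We will also use the stratification of Kempf, Hesselink, Kirwan and Ness \cite[\S\S 12--13]{kirwan}.
Let $H$ act on a smooth complex projective variety with an ample linearized line bundle.
Fix a norm on cocharacters, given by a Weyl group invariant integral quadratic form.
Let $M(x)$ be the supremum, over non-trivial $\lambda$, of the Hilbert-Mumford weight of $(x,\lambda)$ divided by $\|\lambda\|$.
We choose signs so that $x$ is unstable exactly when $M(x)>0$. Then:

{\it - The unstable locus is a finite disjoint union of smooth locally closed strata, on each of which $M$ is constant.
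A stratum with the least value of $M$ is open in the unstable locus.
Each stratum contains a point $x$ fixed by a cocharacter $\lambda$ for which the weight of $(x,\lambda)$ is positive.}

\begin{proposition}\label{polarsection}
Let $F$ be admissible, and suppose that $V_F\setminus V^\sm$ has codimension at least two in $V$.
Then $V_F$ contains a KW-section.
\end{proposition}

\begin{proof}
We show first that $V^\sm$ contains every non-singular point of the variety $\N_F$.
Let $C$ be a component of $\N$, let $e\in C_0\cap V_F$, and let $\us$ be a complement to $T_eC$ in $V$, so that $\dim\us=r$.
The set of $v$ for which there exists $(v,\xi)\in\Lambda$ with $\xi\neq 0$ and $\xi|_\us=0$ is closed, being the projection of a closed subset of $V\times{\mathbb P}(V^*)$.
By Lemma \ref{conormal} it does not contain $e$.
Outside this set, the $(df_i)_v$ are linearly independent if and only if their restrictions to $\us$ are.
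Thus near $e$ the complement of $V^\sm$ is the zero set of the single function $v\mapsto\det((df_i)_v|_\us)$.
By the codimension hypothesis, $e\in V^\sm$.

The complete intersection $f_1=\ldots=f_r=0$ in $V_F$ is therefore generically reduced, hence reduced.
So at any non-singular point of $\N_F$ the kernel of $d\pi$ has dimension $n-r$, as claimed.

By Lemma \ref{slice}, it remains to find a non-singular point $e$ of $\N_F$ and a cocharacter $\lambda$ with $\lambda(t)e=t^ae$, $a>0$.
Suppose that $F$ is constant.
If $\N=\{0\}$ we take $e=0$.
Otherwise we use a stratum of ${\mathbb P}(V)$ with the least value of $M$, for the usual linearization.

Suppose now that $d=\deg F>0$, and write $F(hv)=\chi(h)F(v)$.
For rational $s\in(0,1]$, twist the linearization of ${\mathcal O}(1)$ on ${\mathbb P}(V)$ by a rational multiple of $\chi$, so that the weight of $([v],\lambda)$ becomes
$$a(v,\lambda)-s\langle\chi,\lambda\rangle/d.$$
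Here $a(v,\lambda)$ is the least weight of $\lambda$ occurring in $v$.
Write $M_s$ for the corresponding function $M$.
The invariant sections of sufficiently divisible degree $N$ are the forms $g$ of degree $N$ with $g(hv)=\chi(h)^{sN/d}g(v)$.
By Lemma \ref{admissible}, these are the products $F^{sN/d}f$ with $f\in A$ homogeneous of degree $(1-s)N$.
Hence the unstable locus is $\{F=0\}$ if $s=1$, and $\{F=0\}\cup{\mathbb P}(\N)$ if $s<1$.

There is therefore an $\epsilon>0$ such that $M_1\geq\epsilon$ on $\{F=0\}$, while $M_1\leq 0$ elsewhere.
Since $\langle\chi,\lambda\rangle/\|\lambda\|$ is bounded, $M_s$ tends uniformly to $M_1$ as $s\rightarrow 1$.
Fix $s<1$ such that $M_s>\epsilon/2$ on $\{F=0\}$ and $M_s<\epsilon/2$ elsewhere.
By Lemma \ref{admissible}, ${\mathbb P}(\N_F)$ is non-empty.
So a stratum with the least value of $M_s$ is a smooth open subset of ${\mathbb P}(\N_F)$.
It contains a point $[e]$ such that, for some $\lambda$, we have $\lambda(t)e=t^ae$ and $a-s\langle\chi,\lambda\rangle/d>0$.
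As $F(e)\neq 0$, we have $\langle\chi,\lambda\rangle=ad$.
Thus $(1-s)a>0$, and $a>0$.
\end{proof}

\section{Small weights and formal arcs}

In this section $p=0$ and $K=k((t))$, and the module $V$ is arbitrary.
The maximization in the following proof is modelled on the construction of minimal $K$-types by Moy and Prasad \cite{mp}.

\begin{proposition}\label{arcs}
Suppose that $V$ has small weights.
Then any $\gamma\in X(k[[t]])$ with $\gamma(0)=o$ is the image of an element of $V\otimes k[[t]]$.
\end{proposition}

\begin{proof}
Over $\overline K$, the fibre of $\pi$ over $\gamma$ contains a unique closed orbit.
This orbit is Galois-stable, so it is a homogeneous space for $H$ defined over $K$.
By theorems of Steinberg and Springer \cite[III, \S\S 2.3--2.4]{serre}, a homogeneous space for a connected linear group over a perfect field of dimension at most one has a rational point.
Hence there is $v\in V\otimes K$ with $\pi(v)=\gamma$.

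Write $v=\sum v_\mu$ as a sum of $T$-weight vectors, and set
$$\delta(v)=\sup_{y\in Y(T)\otimes{\mathbb Q}}\ \min_\mu\ \big(\ord v_\mu+\langle\mu,y\rangle\big),$$
where $\ord 0=\infty$.
By linear programming duality, $\delta(v)$ is the least value of $\sum c_\mu\ord v_\mu$ on the rational polytope given by $c_\mu\geq 0$, $\sum c_\mu=1$, $\sum c_\mu\mu=0$.
Here $\mu$ runs over the weights with $v_\mu\neq 0$, and $\delta(v)=\infty$ if the polytope is empty.
Only finitely many polytopes arise.
So the finite values of $\delta$ on $V\otimes K$ have bounded denominators, and for these values the supremum is attained.

We claim that $\delta(hv)>0$ for some $h\in H(K)$.
If not, we may assume that $\delta(v)\leq 0$ is maximal on the $H(K)$-orbit of $v$.
Let it be attained at $y=\lambda/l$, with $\lambda\in Y(T)$ and $l$ a positive integer.
Then $\delta(v)=j/l$ for an integer $j\leq 0$.
With $s=t^{1/l}$, the vector
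$$w=s^{-j}\lambda(s)v$$
lies in $V\otimes k[[s]]$ and has non-zero constant term $w_0$.
If $f\in A$ is homogeneous of degree $d>0$, then $f(w)=s^{-jd}f(v)$ vanishes at $s=0$.
Hence $w_0\in\N$.

Let $\zeta$ be a primitive $l$-th root of unity and let $g=\lambda(\zeta)$.
The weights $\mu$ of $w_0$ satisfy $\langle\mu,\lambda\rangle\equiv j$ modulo $l$, so $gw_0=\zeta^jw_0$.
Kempf's theorem \cite[Thm. 3.4]{kempf} attaches to the line $kw_0$, equivariantly, a parabolic subgroup $P$ such that each maximal torus of $P$ has a cocharacter $\nu$ with $\lim_{u\rightarrow 0}\nu(u)w_0=0$.
Now $g$ normalizes $P$, so it lies in $P$, and hence in a maximal torus of $P$.
We can therefore choose $\nu$ with values in $L=Z_H(g)^\circ$.
Since $T\subseteq L$, there is $x\in L$ such that $\nu'=x\nu x^{-1}\in Y(T)$.
All weights $\mu$ of $xw_0$ satisfy $\langle\mu,\nu'\rangle>0$.

The element $h=\lambda(s)^{-1}x\lambda(s)$ is unchanged by $s\mapsto\zeta s$, so it lies in $H(K)$.
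We have $s^{-j}\lambda(s)hv=xw$.
Thus
$$\ord(hv)_\mu+\langle\mu,y\rangle\geq j/l$$
for all $\mu$, with equality only if $\langle\mu,\nu'\rangle>0$.
Replacing $y$ by $y+\epsilon\nu'$ for small $\epsilon>0$ shows that $\delta(hv)>\delta(v)$.
This contradiction proves the claim.

We may now assume that $\ord v_\mu+\langle\mu,y\rangle>0$ for some $y$ and all $\mu$.
Choose $z$ as in Definition \ref{small}.
Whenever $v_\mu\neq 0$, the integer $\ord v_\mu+\langle\mu,z\rangle$ is greater than $-1$, hence non-negative.
So $z(t)v$ lies in $V\otimes k[[t]]$, and its image is $\gamma$.
\end{proof}

\begin{lemma}\label{alcove}
Let $\theta$ be an automorphism of finite order of a semisimple group $\overline G$, and let $H=(\overline G^\theta)^\circ$.
Any $H$-module whose weights all occur in $\Lie(\overline G)$ has small weights.
\end{lemma}

\begin{proof}
By \cite[7.5]{steinberg}, $\theta$ stabilizes a Borel subgroup of $\overline G$ and a maximal torus $\overline T$ of it.
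Let $T=(\overline T^\theta)^\circ$, so that $Y(T)=Y(\overline T)^\theta$.
The sum $\sigma$ of the positive coroots lies in $Y(T)$, and no root vanishes on it.
Hence $Z_{\overline G}(T)=\overline T$, and $T$ is a maximal torus of $H$.
The non-zero weights in question are restrictions to $T$ of roots.

Let $y\in Y(T)\otimes{\mathbb Q}$.
For all small $\epsilon>0$ the points $y+\epsilon\sigma$ lie in a single open alcove in $Y(\overline T)\otimes{\mathbb R}$.
This alcove contains a $\theta$-fixed point, so it is $\theta$-stable.
Its closure is a fundamental domain for the affine Weyl group, and therefore contains exactly one point $z$ of the coroot lattice.
By uniqueness $\theta(z)=z$, that is, $z\in Y(T)$.
As $y$ and $z$ lie in the same closed alcove, $|\langle\alpha,y-z\rangle|\leq 1$ for every root $\alpha$.
\end{proof}

\section{Reduction modulo $p$}

Let $({\bf H},{\bf V})$ be a lift of $(H,V)$ to a complete discrete valuation ring $R$, as in the introduction.
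Let $Q$ be the fraction field of $R$, and let $\Omega$ be an algebraic closure of $Q$.
We write $H_\Omega$, $V_\Omega$ for the geometric generic fibres and $\N_\Omega$ for the null cone of $V_\Omega$.
Fix a split maximal torus ${\bf T}$ of ${\bf H}$, with special fibre $T$.

\begin{proposition}\label{reduction}
Suppose that $V$ is quasi-visible.

(a) $V_\Omega$ is quasi-visible.

(b) If $V_\Omega$ has a KW-section then so does $V$, and their basic invariants have the same degrees.
\end{proposition}

\begin{proof}
The submodule $R[{\bf V}]^{\bf H}$ of $R[{\bf V}]$ is saturated, and it spans the invariants of $V_\Omega$.
Its reduction therefore embeds in $A$.
Comparing Hilbert functions gives $\dim V_\Omega\quot H_\Omega\leq r$.

Let $C_\Omega$ be a component of $\N_\Omega$; then $\dim C_\Omega\geq n-r$.
By the Hilbert-Mumford theorem, $C_\Omega=H_\Omega U_\Omega$, where ${\bf U}\subset{\bf V}$ is the sum of the positive weight spaces for some cocharacter of ${\bf T}$.
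This cocharacter defines a parabolic subgroup ${\bf P}$ which stabilizes ${\bf U}$.
Let ${\bf C}$ be the reduced image of the proper morphism ${\bf H}\times^{\bf P}{\bf U}\rightarrow{\bf V}$.
It is integral and flat over $R$.
Its special fibre, whose underlying set is $C=HU\subseteq\N$, thus has the same dimension as $C_\Omega$.
Since $\dim\N=n-r$, we conclude that $\dim C_\Omega=n-r$ and that $C$ is a component of $\N$.

Choose $e$ in the dense orbit of $C$, and $\lambda$, $a$, $\us$, $S$ as in Lemma \ref{transverse}.
After conjugating, we may assume that $\lambda\in Y(T)$.
Then $\lambda$ and $\rho$ are defined over $R$.
Lift $e$ to a vector ${\bf e}\in{\bf V}$ of $\lambda$-weight $a$.
Lift a basis of weight vectors of $\us$ to weight vectors in ${\bf V}$, let ${\bf u}$ be their span, and set ${\bf S}={\bf e}+{\bf u}$.

By flatness there is a point of ${\bf C}$, with values in the valuation ring of a finite extension of $Q$, which reduces to $e$.
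The morphism ${\bf H}\times{\bf S}\rightarrow{\bf V}$ is smooth at $(1,e)$, so by Hensel's lemma this point is conjugate to a point of ${\bf S}$.
Thus $C_\Omega$ meets $S_\Omega$.
Now $C_\Omega$ is closed and $\rho$-stable, and $\rho$ contracts $S_\Omega$ to ${\bf e}$.
Hence ${\bf e}\in C_\Omega$.
By Nakayama's lemma, $\h_\Omega{\bf e}+{\bf u}_\Omega=V_\Omega$.
So the orbit of ${\bf e}$ has dimension at least $n-r$, and it is dense in $C_\Omega$.
This proves (a).

For (b), choose $C_\Omega$ to contain the nilpotent point of a KW-section.
The quotient morphism of $V_\Omega$ is then smooth on the dense orbit of $C_\Omega$, and the kernel of its differential at ${\bf e}$ is $\h_\Omega{\bf e}$.
By Lemma \ref{slice}(a), $S_\Omega$ is a KW-section.
It is defined over $Q$, so each $\phi\in R[{\bf S}]$ is the restriction of an invariant $f\in Q[{\bf V}]$.

If $f$ did not have coefficients in $R$, then its product with a suitable positive power of a uniformizer would reduce to a non-zero element of $A$ vanishing on $S$.
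This is impossible, since $HS$ is dense in $V$.
Hence $f\in R[{\bf V}]$, and $A\rightarrow k[S]$ is surjective.
It is injective by the same density.
The assertion on degrees follows from Lemma \ref{slice}(a).
\end{proof}

\section{Kostant-Weierstrass slices}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Thm. \ref{criterion}]
If (i) holds then $d\pi$ is surjective at the point where the section meets $\N$, so (ii) holds.
Lemmas \ref{qvtangent} and \ref{polartangent} show that (ii) implies (iii).
If (iii) holds, then $\pi(V^\sm)$ is an open cone containing $o$, so it is all of $X$.
The preimage in $V^\sm$ of any prime divisor is then non-empty and of pure codimension one, which gives (iv).

Assume (iv), and fix the divisors $E_D$.
Let $F$ be the product of the equations of those prime divisors of $V$ which either are not simple, or lie over some $D$ and differ from $E_D$.
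Those of the first kind are components of the proper closed $H\times k^\times$-stable subset $V\setminus V^\sm$.
For those of the second kind we have Lemma \ref{basic}(c).
Thus the product is finite and $F$ is a homogeneous semi-invariant, which vanishes identically on no $E_D$.
If $p=0$, then by generic smoothness none of these divisors dominates $X$, so $F$ divides a non-zero invariant.
Hence $F$ is admissible, and by construction $V_F\setminus V^\sm$ has codimension at least two.
Prop. \ref{qvsection} or Prop. \ref{polarsection} gives a KW-section contained in $V_F$.
This proves (i), together with the statement on the divisors which the section meets.

Finally, let $p=0$.
Then $A$ is a polynomial ring, by \cite{dk} or Prop. \ref{poly}, and $D$ is defined by an irreducible element $b\in A$.
Let $E$ lie over $D$.
At a general point $v\in E$ the map $E\rightarrow D$ is a submersion.
So $d\pi_v$ is surjective if and only if $db_v\neq 0$, that is, if and only if $b$ vanishes to order one along $E$.
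\end{proof}

\begin{proof}[Proof of Thm. \ref{main}]
Suppose first that $p=0$, so that $X$ is an affine space.
If $H$ is semisimple then it has no non-trivial characters.
The prime factors of an invariant are then invariant, so irreducible elements of $A$ remain irreducible in $k[V]$.
Hence Thm. \ref{criterion}(iv) holds.

If $V$ has small weights, choose for each $b\in T_oX$ an arc through $o$ with tangent vector $b$.
By Prop. \ref{arcs} it lifts to an arc $e+tw+\ldots$ in $V$.
Then $e\in\N$ and $d\pi_e(w)=b$.
Hence Thm. \ref{criterion}(ii) holds.

If $p>0$, then $V_\Omega$ is quasi-visible by Prop. \ref{reduction}(a).
The two fibres have the same root datum and the same weights.
So $V_\Omega$ has a KW-section by the above, and we apply Prop. \ref{reduction}(b).
\end{proof}

\begin{proof}[Proof of Thm. \ref{theta}]
The group $H$ is smooth and reductive, and $\h=\overline\g(0)$, where $\overline\g=\Lie(\overline G)$ \cite[A.8.10, A.8.12]{cgp}.

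(a) If $p=0$ then $V$ has small weights by Lemma \ref{alcove}, since its non-zero weights occur in $\overline\g$.
If $p>0$, let ${\bf G}$ be the split reductive group over the Witt ring $R=W(k)$ with special fibre $G$.
The group scheme $\Aut({\bf G})$ is smooth, and homomorphisms from $\mu_m$ to a smooth group scheme lift through nilpotent thickenings \cite[XXIV, 1.3 and IX, 3.6]{sga3}.
As $R$ is complete and $\mu_m$ is finite, the action of $\mu_m$ lifts to ${\bf G}$.
Its fixed point scheme in the adjoint group is smooth and affine, and the identity component ${\bf H}$ of this scheme is reductive \cite[Prop. 3.1.3]{conrad}.
It is split because $R$ is strictly henselian.
The weight spaces of $\mu_m$ in $\Lie({\bf G})$ lift the modules $\g(i)$.
So $V$ lifts to characteristic zero, and it has small weights by Lemma \ref{alcove} applied over $\Omega$.
In both cases Thm. \ref{main} applies.

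(b) We use Richardson's tangent space argument \cite{richardson}.
Let $x$ lie in the null cone of $\g(1)$; it is nilpotent by the Hilbert-Mumford theorem.
Since $\overline Gx$ is separable,
$$T_x(\overline Gx\cap\g(1))\subseteq\overline\g x\cap\g(1)=\h x\subseteq T_x(Hx).$$
Hence $Hx$ is separable and open in $\overline Gx\cap\g(1)$.
The null cone of $\g(1)$ is therefore a finite union of separable orbits.
\end{proof}

\begin{rk}
(a) Only a small part of the above is needed for Popov's original conjecture.
For $p=0$, Vinberg showed that $\g(1)\quot G(0)$ is an affine space and that there are finitely many nilpotent orbits.
By Prop. \ref{arcs} and Lemma \ref{alcove}, every tangent vector at $o$ lifts.
Lemma \ref{qvtangent} then gives a regular element of $\N$ at which $\pi$ is smooth, and Lemmas \ref{transverse} and \ref{slice}(a) give the section.

(b) For the Coxeter grading of a complex simple Lie algebra, $H$ is a torus and the basic invariant is $\prod x_j^{m_j}$, where the $m_j$ are the marks on the extended Dynkin diagram.
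Condition (iv) says that some mark is equal to $1$.
The choices in Thm. \ref{criterion} correspond to the nodes with mark $1$.
\end{rk}

\begin{rk}\label{sharp}
We end with three examples concerning the hypotheses of Thm. \ref{main}.

(a) {\it The constant in Definition \ref{small} is best possible.}
Let $k={\mathbb C}$, $n\geq 2$ and $(m_1,\ldots,m_n)=(2,3,\ldots,3)$.
Let the torus $H=\{t\in(k^\times)^n\mid\prod t_j^{m_j}=1\}$ act on $V=k^n$.
Then $V$ is polar and quasi-visible, and $A=k[\prod x_j^{m_j}]$.
By Thm. \ref{criterion} there is no KW-section.
Let $c=1+1/\sum m_j$.
Given $y\in{\mathbb Q}^n$ with $\sum m_jy_j=0$, set $z_j=\lceil y_j-c\rceil$.
Then $\sum m_jz_j<-1$.
Every integer greater than $1$ is a sum of 2's and 3's, so we can increase $z_1$ and $z_2$ until $\sum m_jz_j=0$.
This gives $z\in Y(H)$ with $y_j-z_j\leq c$ for all $j$, and $c\rightarrow 1$ as $n\rightarrow\infty$.

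(b) {\it The theorem does not extend to cofree modules.}
The module $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ for $\PGL(2,{\mathbb C})$ is cofree and has small weights.
Here $r=3$, but $d\pi$ has rank at most $2$ on $\N$ \cite[\S 4]{ks}.

(c) {\it Separability cannot be omitted.}
Let $p\geq 3$, and let $V$ be the adjoint module for $\PGL(p,k)$.
It lifts to characteristic zero, has small weights, and has finitely many nilpotent orbits.
Let $c_1,\ldots,c_p$ be the elementary symmetric functions of the eigenvalues of a matrix.
Then $A$ consists of the polynomials in the $c_i$ which are unchanged on adding scalar matrices, so $r=p-1$.
Such a polynomial is killed by the derivation with $c_1\mapsto 0$ and $c_i\mapsto(1-i)c_{i-1}$ for $i\geq 2$.
Its linear part is therefore a multiple of $c_1$.
So $d\pi$ has rank at most $1$ on $\N$, and there is no KW-section.
\end{rk}

\end{document}
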